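\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nb}{\nabla}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\bv}{{\textstyle\bigvee}}
\newcommand{\isleq}{\preccurlyeq}
\newcommand{\sqleq}{\sqsubseteq}
\newcommand{\sse}{\subseteq}
\newcommand{\nada}{\varnothing}
\newcommand{\Tb}{\overline{T}}
\newcommand{\lift}[1]{\mathrel{L({#1})}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Mg}{\mathbf{M}^{g}}
\newcommand{\Mp}{\mathbf{M}^{\pi}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\sem}[1]{[\![#1]\!]}
\renewcommand{\phi}{\varphi}

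\begin{document}

\title{Completeness for the cover modality of an arbitrary set functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kupke, Kurz and Venema axiomatized the finitary version of Moss' coalgebraic logic for set functors that preserve weak pullbacks. We show that only one of their three modal rules depends on this hypothesis. Once that rule is guarded by some additional negation-free premises, the system is sound and complete for every set functor and every lax extension of it. The theorem allows global assumptions. It holds for the finitary language, for its negation-free fragment, and for the infinitary language.

A sequent version of the system is strongly complete, again for every functor, in each of these languages and in the original language of Moss.

We also show that for a symmetric lax extension the unguarded system is sound and complete for the coalgebras of a certain subfunctor, and we determine when this subfunctor is the whole functor. Finally, in general the guard cannot be traded for negation-free axioms, nor the infinitary rules for finite, effectively checkable ones.
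\end{abstract}

\maketitle

\section{Introduction}

A coalgebra for a set functor $T$ is a map $\xi: X\to TX$. By varying $T$ one obtains Kripke frames, automata, Markov chains and neighbourhood frames, and universal coalgebra~\cite{Rutten} studies all of these at once. Coalgebraic logic looks for languages and calculi that are uniform in the same way.

The first such language is due to Moss~\cite{Moss}. It has a formula $\nb\alpha$ for each object $\alpha$ in $T$ of a set of formulas, and its semantics is
\[
x\Vdash\nb\alpha \quad\text{iff}\quad (\xi(x),\alpha)\in\Tb({\Vdash}),
\]
where $\Tb$ is the Barr lifting of relations. Kupke, Kurz and Venema~\cite{KKV} gave a derivation system $\M$ for the finitary Boolean version of this logic. It has a monotonicity rule $(\nb1)$ and two distributive laws, $(\nb2)$ for conjunction and $(\nb3)$ for disjunction. Their main theorem says that if $T$ is standard and preserves weak pullbacks, then $\M$ derives exactly the valid inequalities. They ask whether the hypothesis on weak pullbacks can be removed, and what happens over distributive lattices.

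There has been progress in several directions. Santocanale and Venema~\cite{SV} defined a cover modality for monotone neighbourhood frames, and Marti and Venema~\cite{MV} did so for \emph{lax extensions}, a class of relation liftings that includes $\Tb$ when $T$ preserves weak pullbacks. The work closest to ours is the thesis of Schoen~\cite{SchoenT}, which gives a sound and complete cut-free sequent calculus for cover modalities of such liftings. Thus the existence of some complete calculus beyond weak pullbacks is due to him. Bergfeld and Venema~\cite{BV} proved that $\M$ is strongly complete under further constraints on the functor. The infinitary logics of Moss and of Baltag~\cite{Baltag} came without complete axiomatizations, and B\'\i lkov\'a and Dost\'al~\cite[Section~1]{BD} remark that for them completeness might be unavailable, depending on the functor.

Our results hold for an arbitrary set functor $T$ with a lax extension $L$. Every functor has a least lax extension, so no functor is excluded. To our knowledge the following are new.

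\begin{enumerate}
\item If $(\nb3)$ is applied only to disjunctions that are provably closed under meets, then the rules of~\cite{KKV} are sound and complete for all $T$ and $L$ (Theorem~\ref{t:main}). This holds with global assumptions, in the finitary language with or without negation, and in the infinitary language. The guarded system is a weakening of $\M$, so the theorem of~\cite{KKV} follows.
\item A sequent version is strongly complete for all $T$ and $L$, with arbitrary sets of local and global assumptions (Theorem~\ref{t:strong}). It covers Moss' original language.
\item If $L$ is symmetric or preserves diagonals, the unguarded system $\M$ is sound and complete for the coalgebras of a subfunctor $T^\flat$ (Theorem~\ref{t:flat}). If $L$ preserves diagonals, then $\M$ is sound for all $T$-coalgebras only if $T$ weakly preserves pullbacks of finite sets (Corollary~\ref{c:converse}).
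\end{enumerate}

One might hope for more, namely for a system consisting of $(\nb1)$ and unconditional distributive laws, or for a system with finite, effectively checkable derivations. Propositions~\ref{p:nolaws} and~\ref{p:nore} show that neither exists in general.

Our completeness proof uses neither stratification nor the theorem of~\cite{KKV}. It builds a model directly out of consistent sets of subformulas, in the manner of Schr\"oder~\cite{Schroder} and of~\cite{BV}.

\subsection*{Overview}
Sections~\ref{s:prel}--\ref{s:logic} fix notation and recall lax extensions and the logic. Section~\ref{s:system} presents the derivation system, states the main theorem, and proves the two impossibility results. The main theorem is proved in Section~\ref{s:proof}. Section~\ref{s:strong} treats strong completeness and Section~\ref{s:unguarded} the unguarded system.

\section{Preliminaries}\label{s:prel}

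\subsection{Sets and relations}
We work in ZFC. The power set of $X$ is $PX$ and its diagonal relation is $\Delta_X$. Relations are composed from left to right, as $R;S$. The converse of $R$ is $R^\circ$, and $R[U]$ is the image of $U$ under $R$. Functions are identified with their graphs.

\subsection{Set functors}
Throughout, $T$ is an endofunctor on the category of sets that preserves inclusions: if $X\sse Y$ then $TX\sse TY$, and $T$ sends the inclusion map to the inclusion map. As in~\cite{KKV}, this is only a normalization. On nonempty sets every set functor is naturally isomorphic to one of this kind~\cite[Theorem~III.4.5]{AT}. We assume nothing else about $T$.

\section{Relation lifting}\label{s:lifting}

\subsection{Lax extensions}
For $R\sse X\times Y$ with projections $\pi_1,\pi_2$, the \emph{Barr lifting} is $\Tb R=(T\pi_1)^\circ;T\pi_2$.

\begin{definition}
A \emph{lax extension} of $T$ assigns to each $R\sse X\times Y$ a relation $L(R)\sse TX\times TY$ such that
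\begin{itemize}
\item[(L1)] $R\sse S$ implies $L(R)\sse L(S)$;
\item[(L2)] $L(R);L(S)\sse L(R;S)$;
\item[(L3)] $Tf\sse L(f)$ and $(Tf)^\circ\sse L(f^\circ)$ for every function $f$.
\end{itemize}
It is \emph{normal} if $L(\Delta_X)=\Delta_{TX}$ for all $X$, and \emph{symmetric} if $L(R^\circ)=L(R)^\circ$ for all $R$. It \emph{preserves composition} if equality holds in (L2).
\end{definition}

\begin{example}\label{ex:lax}
(1) If $T$ preserves weak pullbacks, then $\Tb$ is a normal lax extension that preserves composition~\cite[Section~3]{KKV}.

(2) Every $T$ has a least lax extension, which is $\Tb$ if $T$ preserves weak pullbacks~\cite[Section~2]{SchoenL}. It is symmetric, because $R\mapsto L(R^\circ)^\circ$ is a lax extension whenever $L$ is.

(3) The finitary \emph{monotone neighbourhood functor} sends $X$ to the set of finite antichains of finite subsets of $X$. For a map $f$, it sends $\xi$ to the set of minimal members of $\{f[U]\mid U\in\xi\}$. It has the normal lax extension~\cite{SV,MV}
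\[
\xi\lift{R}\alpha\quad\text{iff}\quad
\forall A\in\alpha\ \exists U\in\xi.\ U\sse R^\circ[A]
\ \text{ and }\
\forall U\in\xi\ \exists A\in\alpha.\ A\sse R[U].
\]
For distinct $x,y,z$ we write $\maj(x,y,z)=\{\{x,y\},\{x,z\},\{y,z\}\}$.
\end{example}

From now on $L$ is a fixed lax extension of $T$. The following facts are well known; see for instance~\cite{SchoenL}.

\begin{lemma}\label{l:lax}
Let $R\sse X'\times Y'$, and let $f:X\to X'$ and $g:Y\to Y'$ be functions.
\begin{enumerate}
\item $\xi\lift{f;R;g^\circ}\alpha$ iff $Tf(\xi)\lift{R}Tg(\alpha)$.
\item If $X=Y$ and $f(x)\mathrel{R}g(x)$ for all $x$, then $Tf(\xi)\lift{R}Tg(\xi)$ for all $\xi\in TX$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the direction from right to left follows from (L3) and (L2). For the converse, these two conditions give $Tf(\xi)\lift{f^\circ;f;R;g^\circ;g}Tg(\alpha)$, and the relation being lifted is contained in $R$. For (2), we have $\xi\lift{\Delta_X}\xi$ by (L3) and $\Delta_X\sse f;R;g^\circ$. Now apply (L1) and (1).
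\end{proof}

Taking inclusions for $f$ and $g$, we see that $L$ commutes with restrictions. Hence for a relation $R$ between classes, $\alpha\lift{R}\beta$ has an unambiguous meaning: restrict $R$ to any sets $V,V'$ with $\alpha\in TV$ and $\beta\in TV'$. We use this, and (L1), without mention.

\section{Moss' coalgebraic logic}\label{s:logic}

\subsection{Syntax}
We treat the finitary and the infinitary language together. The word \emph{small} means `finite' in the first case, while in the second case every set is small.

\begin{definition}
Given a set $\Prop$ of variables, formulas are generated in stages by
\[
a ::= p \mid \neg a \mid \bw\phi \mid \bv\phi \mid \nb\alpha,
\]
where $p\in\Prop$, $\phi$ is a small set of formulas, and $\alpha\in TV$ for a small set $V$ of formulas. The \emph{rank} of a formula is the first stage at which it appears. We write $\Lang$ for the finitary language, $\Lang^+$ for the finitary language without $\neg$, and $\Lang_\infty$ for the infinitary language. We put $\top=\bw\nada$ and $\bot=\bv\nada$.
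\end{definition}

The language of~\cite{KKV} is $\Lang$ with $\Prop=\nada$. In examples, and in Propositions~\ref{p:nolaws} and~\ref{p:nore} and Corollary~\ref{c:converse}, we take $\Prop$ to be infinite.

If $V$ is a small set of formulas, then $\bw$ and $\bv$ map $PV$ onto small sets of formulas. So $\nb(T\bw)\Phi$ and $\nb(T\bv)\Phi$ are formulas for each $\Phi\in TPV$.

A set $\Sigma$ of formulas is \emph{closed} if it contains the immediate subformulas of its negations, conjunctions and disjunctions, and if for each $\nb\alpha\in\Sigma$ there is a small $V\sse\Sigma$ of formulas of smaller rank with $\alpha\in TV$. Unions of closed sets are closed. By induction on rank, every formula lies in a small closed set.

\subsection{Semantics}
A \emph{model} is a coalgebra $\xi:X\to TX$ together with a valuation of the variables. Truth is defined by induction on rank, with the usual Boolean clauses and
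\[
x\Vdash\nb\alpha\quad\text{iff}\quad \xi(x)\lift{\Vdash}\alpha .
\]
This is a legitimate induction because $L$ commutes with restrictions. We write $\sem{a}$ for the set of states at which $a$ is true.

An \emph{inequality} $a\isleq b$ \emph{holds} in a model if $\sem{a}\sse\sem{b}$. For a set $H$ of inequalities, $H\models a\isleq b$ means that $a\isleq b$ holds in every model in which all members of $H$ hold. If $H=\nada$, we call $a\isleq b$ \emph{valid}.

\section{The derivation system}\label{s:system}

\subsection{The rules}
The \emph{propositional rules} are the following:
\begin{itemize}
\item reflexivity and transitivity of $\isleq$;
\item the rules saying that $\bw\phi$ is a greatest lower bound and $\bv\phi$ a least upper bound of $\phi$;
\item for each small set $\mathcal X$ of small sets of formulas, the distributive law
\[
\bw\{\bv\phi\mid\phi\in\mathcal X\}\isleq\bv\{\bw\gamma[\mathcal X]\mid\gamma\text{ a choice function on }\mathcal X\};
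\]
\item if the language has negation, $a\wedge\neg a\isleq\bot$ and $\top\isleq a\vee\neg a$.
\end{itemize}
They make the formulas, up to interderivability, into a distributive lattice, which is Boolean if negation is present.

The modal rules are those of~\cite{KKV}, read with $L$ in place of $\Tb$. Below, $V$ and $V'$ are small sets of formulas.
\begin{gather*}
\frac{\{a\isleq b\mid (a,b)\in Z\}}{\nb\alpha\isleq\nb\beta}
\qquad Z\sse V\times V',\ \alpha\lift{Z}\beta
\tag{$\nb1$}\\[1ex]
\frac{\{\nb(T\bw)\Theta\isleq b\mid\Theta\in TPV,\ \Theta\lift{\ni}\alpha\text{ for all }\alpha\in A\}}{\bw\{\nb\alpha\mid\alpha\in A\}\isleq b}
\qquad A\sse TV\text{ small}
\tag{$\nb2$}\\[1ex]
\frac{\{\nb\beta\isleq b\mid\beta\in TV,\ \beta\lift{\in}\Phi\}}{\nb(T\bv)\Phi\isleq b}
\qquad \Phi\in TPV
\tag{$\nb3$}
\end{gather*}

\begin{definition}
The system $\M$ consists of the propositional rules and $(\nb1)$--$(\nb3)$.

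In the \emph{guarded system} $\Mg$, an application of $(\nb3)$ must specify a family $\mathcal D\sse PV$ with $\Phi\in T\mathcal D$. It then has the additional premises
\begin{equation}\label{eq:guard}
\bw\{\bv\phi\mid\phi\in\mathcal S\}\isleq\bv\{v\in V\mid v\in\phi\text{ for all }\phi\in\mathcal S\}
\qquad(\mathcal S\sse\mathcal D),
\end{equation}
which we call the \emph{guard}. For $\mathcal S=\nada$ the guard reads $\top\isleq\bv V$.

A small set $V$ is a \emph{tautological partition} if the propositional rules alone derive $\top\isleq\bv V$, and $c\wedge d\isleq\bot$ for all distinct $c,d\in V$. The system $\Mp$ is $\M$ with $(\nb3)$ restricted to tautological partitions $V$.

Derivations are well-founded trees, and $H\vdash a\isleq b$ means that $a\isleq b$ has a derivation in which members of $H$ may serve as leaves.
\end{definition}

Let $T$ preserve weak pullbacks and let $L=\Tb$. The rule $(\nb2)$ of~\cite{KKV} is the case in which $V$ is the least set with $A\sse TV$, and a larger $V$ only adds premises. In $(\nb3)$, all lifted members of $\Phi$ lie in $TV$ automatically. So in this case $\M$ derives the same inequalities as the system of~\cite{KKV}.

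\begin{example}\label{ex:maj}
Take the functor of Example~\ref{ex:lax}(3), and let $V=\{c,d\}$ and $\Phi=\maj(\nada,\{c\},\{d\})$. No $\beta\in TV$ satisfies $\beta\lift{\in}\Phi$. Indeed, the member $\{\nada,\{c\}\}$ of $\Phi$ would give some $U\in\beta$ with $U\sse\{c\}$, and no member of $\Phi$ consists of sets that meet $U$. Hence $(\nb3)$ and $(\nb1)$ derive $\nb\maj(\bot,c,d)\isleq\bot$.

For distinct variables $c,d$ this inequality is invalid. It fails at a state $x$ with $\xi(x)=\{\{x\}\}$ at which $c$ and $d$ are true. For $c=p$ and $d=\neg p$ the derivation lies in $\Mp$, and the conclusion is valid by the theorem below.
\end{example}

\subsection{Soundness and completeness}

\begin{theorem}\label{t:main}
Let $L$ be any lax extension of any set functor $T$ that preserves inclusions. In each of the languages $\Lang^+$, $\Lang$ and $\Lang_\infty$, for every small set $H$ of inequalities and all formulas $a,b$,
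\[
H\vdash_{\Mg}a\isleq b\qquad\text{iff}\qquad H\models a\isleq b .
\]
In $\Lang$ and $\Lang_\infty$ the same holds for $\Mp$.
\end{theorem}

The proof is in Section~\ref{s:proof}. The next corollary contains the theorem of~\cite{KKV}, and extends it to the negation-free and the infinitary language.

\begin{corollary}\label{c:KKV}
If $L$ preserves composition, then Theorem~\ref{t:main} holds for $\M$ in all three languages. In particular this applies if $T$ preserves weak pullbacks and $L=\Tb$.
\end{corollary}

\begin{proof}
Deleting the guards turns $\Mg$-derivations into $\M$-derivations, so it remains to check that $(\nb3)$ is sound. On $X\times PV$ we have ${\Vdash};\bv^\circ={\Vdash};{\in}$. So $x\Vdash\nb(T\bv)\Phi$ means that $\xi(x)\lift{{\Vdash};{\in}}\Phi$. This gives $\beta\in TV$ with $\xi(x)\lift{\Vdash}\beta\lift{\in}\Phi$.
\end{proof}

\subsection{The role of negation}
A notable feature of $\M$ is that its distributive laws are unconditional and do not mention negation. The system $\Mg$ keeps the second property and $\Mp$ the first. We show that one cannot have both.

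A \emph{negation-free law} is a valid expression $a\isleq\bv_{i\in I}b_i$, where $a,b_i\in\Lang^+$ and $I$ is any set. Its associated rule infers $a\sigma\isleq c$ from $\{b_i\sigma\isleq c\mid i\in I\}$, for any substitution $\sigma$ of $\Lang$-formulas. The rule $(\nb2)$ is of this form, and so is $(\nb3)$ when it is sound.

\begin{proposition}\label{p:nolaws}
For the functor and lax extension of Example~\ref{ex:lax}(3), the valid inequality $\nb\maj(\bot,p,\neg p)\isleq\bot$ cannot be derived from the propositional rules, $(\nb1)$, and the rules of all negation-free laws.
\end{proposition}

\begin{proof}
Let $\mathbb A$ be the Boolean algebra $P\{x,y\}$ and let $\gamma=\maj(\{x\},\{y\},\nada)\in T\mathbb A$. Extend each assignment $v:\Prop\to\mathbb A$ to formulas by
\[
v(\nb\alpha)=\begin{cases}\{x,y\}&\text{if }\gamma\lift{\sse}Tv(\alpha),\\ \nada&\text{otherwise.}\end{cases}
\]
The propositional rules are sound for this interpretation, and so is $(\nb1)$, by (L2). If $v(p)=\{x\}$, then $Tv$ sends $\maj(\bot,p,\neg p)$ to $\gamma$, so the given inequality fails. It remains to show that every negation-free law holds under every assignment $v$.

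Consider the model on $Q=\{x,y,z\}$ whose structure map is constantly $\Psi=\maj(x,y,z)$, with $\sem{p}=v(p)\cup\{z\}$ for all variables $p$. Let $D$ be the sublattice of $PQ$ consisting of $\nada$ and the sets containing $z$. Let $h:D\to\mathbb A$ be the lattice homomorphism $S\mapsto S\setminus\{z\}$. We claim that for $\delta\in TD$,
\begin{equation}\label{eq:quot}
\Psi\lift{\in}\delta\quad\text{iff}\quad\gamma\lift{\sse}Th(\delta).
\end{equation}
For the forward direction, put $r(x)=\{x\}$, $r(y)=\{y\}$ and $r(z)=\nada$. Then $\gamma=Tr(\Psi)$ and ${\in}\sse r;{\sse};h^\circ$, so Lemma~\ref{l:lax}(1) applies. For the converse, put
\[
R=\{(x,\{x\}),(y,\{y\}),(z,\{x\}),(z,\{y\})\}.
\]
For each $A\in\gamma$ the set $R^\circ[A]$ is $Q$, $\{x,z\}$ or $\{y,z\}$. For each $U\in\Psi$ we have $R[U]=\{\{x\},\{y\}\}\in\gamma$. Hence $\Psi\lift{R}\gamma$. Since $R;{\sse};h^\circ\sse{\in}$ on $Q\times D$, the claim follows from (L2) and Lemma~\ref{l:lax}(1).

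In this model every nabla formula denotes $\nada$ or $Q$. So by \eqref{eq:quot} and induction on rank, $\sem{c}\in D$ and $h(\sem{c})=v(c)$ for all $c\in\Lang^+$. A law $a\isleq\bv_ib_i$ gives $\sem a\sse\bigcup_i\sem{b_i}$, and hence $v(a)\sse\bigcup_iv(b_i)$.
\end{proof}

The phenomenon behind this proof is familiar from monotone modal logic. There the negation-free link between $\Box$ and $\Diamond$ takes the form of a condition: if $a\wedge b=\bot$ then $\Box a\wedge\Diamond b=\bot$; see for instance~\cite{BGV}.

\subsection{The role of infinitary rules}
In $\Lang$ and $\Lang^+$, the system $\Mg$ has finite derivations if $T$ preserves finite sets. In general, infinitely many premises are the price of decidable side conditions.

\begin{proposition}\label{p:nore}
There is a polynomial functor $T$ with decidable syntax and decidable Barr lifting on finite relations whose valid $\Lang^+$-inequalities are not recursively enumerable.
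\end{proposition}

\begin{proof}
Let $TX$ consist of the pairs $(n,x)\in\mathbb N\times X$ and the tuples $(n,s,x,y)$ such that $x,y\in X$ are distinct and the $n$th Turing machine halts after exactly $s$ steps. Maps act on $x$ and $y$, and we read $(n,s,x,x)$ as $(n,x)$. Then $T$ is a coproduct whose $n$th summand is $X^2$ if machine $n$ halts and $X$ otherwise. Membership in $TX$ is decidable for finite $X$. So is the lifting, which compares objects with the same $n$ coordinatewise, reading $(n,x)$ as the pair $(x,x)$. The inequality $\nb(n,p\vee q)\isleq\nb(n,p)\vee\nb(n,q)$ is valid iff machine $n$ does not halt.
\end{proof}

\section{Soundness and completeness}\label{s:proof}

\subsection{Soundness}

\begin{proposition}\label{p:sound}
If the premises of a rule of $\Mg$ or $\Mp$ hold in a model, then so does its conclusion.
\end{proposition}

\begin{proof}
This is clear for the propositional rules. Fix a model $\xi:X\to TX$ in which the premises hold, and a state $x$.

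\emph{Case $(\nb1)$.} The premises give ${\Vdash};Z\sse{\Vdash}$. So $\xi(x)\lift{\Vdash}\alpha\lift{Z}\beta$ implies $\xi(x)\lift{\Vdash}\beta$.

\emph{Case $(\nb2)$.} Suppose that $x\Vdash\nb\alpha$ for all $\alpha\in A$. Put $\tau(y)=\{v\in V\mid y\Vdash v\}$ and $\Theta=T\tau(\xi(x))$. On $X\times V$ we have ${\Vdash}=\tau;{\ni}$, so $\Theta\lift{\ni}\alpha$ for all $\alpha\in A$ by Lemma~\ref{l:lax}(1). Since $y\Vdash\bw\tau(y)$ for all $y$, Lemma~\ref{l:lax}(2) gives $x\Vdash\nb(T\bw)\Theta$. Hence $x\Vdash b$.

\emph{Case $(\nb3)$, guarded.} For $y\in X$ let $\mathcal S_y=\{\phi\in\mathcal D\mid y\Vdash\bv\phi\}$. By the guard for $\mathcal S_y$, we can choose $f(y)\in V$ that is true at $y$ and belongs to every member of $\mathcal S_y$. Put $\beta=Tf(\xi(x))$. Then $x\Vdash\nb\beta$ by Lemma~\ref{l:lax}(2). Moreover ${\Vdash};\bv^\circ\sse f;{\in}$ on $X\times\mathcal D$. So if $x\Vdash\nb(T\bv)\Phi$, then $\beta\lift{\in}\Phi$ by Lemma~\ref{l:lax}(1), and hence $x\Vdash b$.

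Finally, if $V$ is a tautological partition, then every state satisfies exactly one member of $V$. So the guard for $\mathcal D=PV$ holds in every model, and the previous case covers $\Mp$.
\end{proof}

\subsection{Models made of sets of formulas}
Let $\Sigma$ be closed. We call $w\sse\Sigma$ \emph{saturated} if for the formulas in $\Sigma$ we have: $\neg c\in w$ iff $c\notin w$; $\bw\phi\in w$ iff $\phi\sse w$; and $\bv\phi\in w$ iff $\phi\cap w\neq\nada$.

\begin{lemma}\label{l:truth}
Let $W$ be a set of saturated subsets of a closed set $\Sigma$. Suppose that $\xi:W\to TW$ satisfies
\begin{equation}\label{eq:coh}
\nb\alpha\in w\quad\text{iff}\quad\xi(w)\lift{\ni}\alpha\qquad(w\in W,\ \nb\alpha\in\Sigma).
\end{equation}
Make a variable $p$ true at $w$ iff $p\in w$. Then $w\Vdash c$ iff $c\in w$, for all $c\in\Sigma$ and $w\in W$.
\end{lemma}

\begin{proof}
We use induction on rank. The Boolean cases follow from saturation. For $\nb\alpha\in\Sigma$, choose a set $V\sse\Sigma$ of formulas of smaller rank with $\alpha\in TV$. The relations $\Vdash$ and $\ni$ agree on $W\times V$, so \eqref{eq:coh} applies.
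\end{proof}

\subsection{Completeness}
Fix a language and a small set $H$. Write $c\sqleq d$ if $c\isleq d$ is derivable from $H$, and $c\equiv d$ if both $c\sqleq d$ and $d\sqleq c$. Here the system may be $\Mg$ or $\M$ or, if negation is present, $\Mp$.

Suppose that $a_0\not\sqleq b_0$. Choose a small closed set $\Sigma$ that contains $a_0$, $b_0$ and both sides of every member of $H$, and put
\[
W=\{w\sse\Sigma\mid\bw w\not\sqleq\bv(\Sigma\setminus w)\}.
\]
For $w\in W$ and $\psi,\phi\sse\Sigma$, it is immediate that
\begin{equation}\label{eq:prime}
\text{if }\psi\sse w\text{ and }\bw\psi\sqleq\bv\phi,\text{ then }\phi\cap w\neq\nada .
\end{equation}
Applied to the propositional axioms, this shows that each $w\in W$ is saturated.

\begin{lemma}\label{l:cells}
There is an injective map $e$ from $W$ to formulas such that
\begin{enumerate}
\item[(a)] $e(w)\sqleq\bw w$ for all $w\in W$;
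\item[(b)] $\bw\psi\sqleq\bv\{e(w)\mid\psi\sse w\in W\}$ for all $\psi\sse\Sigma$;
\item[(c)] if negation is present, then $e[W]$ is a tautological partition.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\Lang^+$ put $e(w)=\bw w$. Since $\Sigma$ is finite, we can prove (b) by downward induction on $\psi$. If $\psi\in W$, then $\bw\psi$ is one of the disjuncts. Otherwise $\bw\psi\sqleq\bv(\Sigma\setminus\psi)$, so distributivity gives
\[
\bw\psi\sqleq\bv\{\bw(\psi\cup\{c\})\mid c\in\Sigma\setminus\psi\},
\]
and the induction hypothesis applies to each disjunct.

In $\Lang$ and $\Lang_\infty$, put $\chi_w=\bw(w\cup\{\neg c\mid c\in\Sigma\setminus w\})$ for $w\sse\Sigma$. The propositional rules prove these formulas pairwise disjoint. The distributive law for the sets $\{c,\neg c\}$, $c\in\Sigma$, gives $\top\sqleq\bv\{\chi_w\mid w\sse\Sigma\}$. By De Morgan's law, $w\in W$ iff $\chi_w\not\sqleq\bot$. Therefore
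\[
\top\sqleq\bv\{\chi_w\mid w\in W\},
\]
and $W\neq\nada$ because $a_0\not\sqleq b_0$. Fix $w_0\in W$ and put
\[
e(w)=\chi_w\quad(w\neq w_0),\qquad e(w_0)=\neg\bv\{\chi_w\mid w\in W\setminus\{w_0\}\}.
\]
Then (c) holds, and $e(w)\equiv\chi_w$ for all $w\in W$. This gives (a). It also gives (b), since $\bw\psi\wedge\chi_w\sqleq\bot$ whenever $\psi\not\sse w$. Finally, $e$ is injective because the $\chi_w$ with $w\in W$ are consistent and pairwise disjoint.
\end{proof}

The next lemma is the only step that uses the modal rules.

\begin{lemma}\label{l:step}
For each $w\in W$ there is $\Psi\in TW$ such that $\nb(Te)\Psi\not\sqleq\bot$ and, for all $\nb\alpha\in\Sigma$, we have $\nb\alpha\in w$ iff $\Psi\lift{\ni}\alpha$.
\end{lemma}

\begin{proof}
Let $A=\{\alpha\mid\nb\alpha\in w\}$, and let $b$ be the disjunction of the nabla formulas in $\Sigma\setminus w$. By \eqref{eq:prime} we have $\bw\{\nb\alpha\mid\alpha\in A\}\not\sqleq b$. So some premise of the corresponding instance of $(\nb2)$, over the set $\Sigma$, is underivable. That is, there is $\Theta\in TP\Sigma$ with
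\[
\Theta\lift{\ni}\alpha\ \text{ for all }\alpha\in A,\qquad\nb(T\bw)\Theta\not\sqleq b .
\]

Put $V=e[W]$ and define $g:P\Sigma\to PV$ by $g(\psi)=\{e(u)\mid\psi\sse u\in W\}$. Let $\mathcal D$ be the range of $g$, and let $\Phi=Tg(\Theta)\in T\mathcal D$. By (a) and (b) we have $\bw\psi\equiv\bv g(\psi)$ for all $\psi\sse\Sigma$. Lemma~\ref{l:lax}(2) and $(\nb1)$ give $\nb(T\bw)\Theta\sqleq\nb(T\bv)\Phi$. Hence $\nb(T\bv)\Phi\not\sqleq b$.

The guard for $V$ and $\mathcal D$ is derivable. Indeed, let $\mathcal S=g[\mathcal Y]$ with $\mathcal Y\sse P\Sigma$. Since $e$ is injective, the members of $V$ that lie in every set of $\mathcal S$ form the set $g(\bigcup\mathcal Y)$, and
\[
\bw\{\bv g(\psi)\mid\psi\in\mathcal Y\}\ \sqleq\ \bw({\textstyle\bigcup}\mathcal Y)\ \sqleq\ \bv g({\textstyle\bigcup}\mathcal Y).
\]
If negation is present, then $V$ is also a tautological partition, by (c). So $(\nb3)$ applies in each of the systems, and there is $\beta\in TV$ with
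\[
\beta\lift{\in}\Phi,\qquad\nb\beta\not\sqleq b .
\]
Since $e:W\to V$ is a bijection, $\beta=Te(\Psi)$ for some $\Psi\in TW$. In particular $\nb(Te)\Psi\not\sqleq\bot$.

Suppose that $\nb\alpha\in w$. We have $e(u)\in g(\psi)$ iff $u\supseteq\psi$, so Lemma~\ref{l:lax}(1) turns $\beta\lift{\in}\Phi$ into $\Psi\lift{\supseteq}\Theta$. Together with $\Theta\lift{\ni}\alpha$ and (L2), this gives $\Psi\lift{\ni}\alpha$.

Conversely, suppose that $\nb\alpha\in\Sigma$ and $\Psi\lift{\ni}\alpha$. Let $Z=\{(e(u),c)\mid c\in u\in W\}$. Then ${\ni}\sse e;Z$, so $\beta\lift{Z}\alpha$. Every pair in $Z$ is a derivable inequality, by (a). So $(\nb1)$ gives $\nb\beta\sqleq\nb\alpha$. As $\nb\beta\not\sqleq b$, the formula $\nb\alpha$ is not a disjunct of $b$, and so it belongs to $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Soundness is Proposition~\ref{p:sound}. For completeness, assume $a_0\not\sqleq b_0$ as above. For each $w\in W$ choose $\xi(w)\in TW$ as in Lemma~\ref{l:step}. By Lemma~\ref{l:truth} we obtain a model on $W$ in which truth and membership agree on $\Sigma$. Every member of $H$ holds in this model, by \eqref{eq:prime}.

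Applying (b) to $\psi=\{a_0\}$, we find $w\in W$ with $a_0\in w$ and $e(w)\not\sqleq b_0$. By (a), $b_0\notin w$. So $a_0\isleq b_0$ fails at $w$.
\end{proof}

The countermodel has at most $2^{|\Sigma|}$ states. In particular it is finite for $\Lang$ and $\Lang^+$.

\section{Strong completeness}\label{s:strong}

Theorem~\ref{t:main} for $\Lang_\infty$ already handles arbitrary sets of assumptions, but its derivations use infinitary Boolean formulas. We now give a system whose derivations stay inside a given fragment. Fix $\Lang$ or $\Lang_\infty$, or a language obtained from one of these by omitting $\neg$, $\bv$, or both. Moss' original language is the infinitary one with only $\bw$ and $\nb$.

A \emph{sequent} $\Gamma\Rightarrow\Delta$ is a pair of sets of formulas, of any size. It \emph{holds} in a model if every state that satisfies all of $\Gamma$ satisfies some member of $\Delta$.

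Given a set $\Sigma$ of formulas, $W\sse P\Sigma$ and a small $V\sse\Sigma$, define a map $m_V$ on $W$ by $m_V(u)=\bw(u\cap V)$. Its range is small. So for $\Psi\in TW$ we have a set of formulas
\[
D(\Psi)=\{\nb(Tm_V)\Psi\mid V\sse\Sigma\text{ small}\}.
\]
These are the small approximations to $\nb(T\bw)\Psi$, which need not itself be a formula.

\begin{definition}
The system $\mathbf S$ has the axiom $a\Rightarrow a$, weakening, and the rule $(\nb1)$ written with $\Rightarrow$. For those connectives that are present, it has the axioms
\begin{gather*}
\phi\Rightarrow\bw\phi,\qquad\bv\phi\Rightarrow\phi,\qquad
\bw\phi\Rightarrow a\ \text{ and }\ a\Rightarrow\bv\phi\quad(a\in\phi),\\
a,\neg a\Rightarrow\nada,\qquad\nada\Rightarrow a,\neg a .
\end{gather*}
For each set $\Sigma$ of formulas it has the cut rule for sets of Shoesmith and Smiley~\cite{SS},
\[
\frac{\{\Gamma\cup w\Rightarrow\Delta\cup(\Sigma\setminus w)\mid w\sse\Sigma\}}{\Gamma\Rightarrow\Delta}.
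\]
Finally, let $W\sse P\Sigma$, and let $A$ be a set of objects each of which lies in $TV$ for some small $V\sse\Sigma$. Let $W_A$ be the set of $\Psi\in TW$ with $\Psi\lift{\ni}\alpha$ for all $\alpha\in A$. Then $\mathbf S$ has the following rule, which merges $(\nb2)$ with the guarded $(\nb3)$:
\[
\frac{\{w\Rightarrow\Sigma\setminus w\mid w\in P\Sigma\setminus W\}\qquad\{D(\Psi)\Rightarrow\Delta\mid\Psi\in W_A\}}{\{\nb\alpha\mid\alpha\in A\}\Rightarrow\Delta}.
\tag{$\nb R$}
\]
\end{definition}

\begin{theorem}\label{t:strong}
Let $T$ and $L$ be arbitrary, and let $H$ be any set of sequents. A sequent is derivable from $H$ in $\mathbf S$ iff it holds in every model of $H$.
\end{theorem}

\begin{proof}
For soundness, the only rule that needs a new argument is $(\nb R)$. Take a model of its premises and a state $x$ that satisfies $\nb\alpha$ for all $\alpha\in A$. By the first group of premises, the map $\tau(y)=\{c\in\Sigma\mid y\Vdash c\}$ takes its values in $W$. Put $\Psi=T\tau(\xi(x))\in TW$. Since ${\Vdash}=\tau;{\ni}$, we have $\Psi\in W_A$. Since $y\Vdash m_V(\tau(y))$ for all $y$ and $V$, the state $x$ satisfies all of $D(\Psi)$. Hence it satisfies a member of $\Delta$.

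For completeness, suppose that $\Gamma\Rightarrow\Delta$ is not derivable from $H$. Let $\Sigma$ be a closed set containing all formulas that occur in $H$, $\Gamma$ and $\Delta$. Let $W$ be the set of all $w\sse\Sigma$ such that $w\Rightarrow\Sigma\setminus w$ is not derivable from $H$.

By the cut rule, some sequent $\Gamma\cup w_1\Rightarrow\Delta\cup(\Sigma\setminus w_1)$ is underivable. Its two sides must be disjoint. So $\Gamma\sse w_1$ and $\Delta\cap w_1=\nada$, and hence $w_1\in W$.

By weakening, if $w\in W$ then no derivable sequent has its left side inside $w$ and its right side inside $\Sigma\setminus w$. Hence every $w\in W$ is saturated. Moreover, if $w$ includes the left side of a member of $H$, then it meets the right side.

Fix $w\in W$. Let $A=\{\alpha\mid\nb\alpha\in w\}$, and let $\Delta_w$ be the set of nabla formulas in $\Sigma\setminus w$. The sequent $\{\nb\alpha\mid\alpha\in A\}\Rightarrow\Delta_w$ is underivable, while the first group of premises of $(\nb R)$ is derivable by the definition of $W$. So there is $\xi(w)\in W_A$ such that $D(\xi(w))\Rightarrow\Delta_w$ is underivable.

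One direction of \eqref{eq:coh} holds because $\xi(w)\in W_A$. For the other, let $\nb\alpha\in\Sigma$ and $\xi(w)\lift{\ni}\alpha$. Choose a small $V\sse\Sigma$ with $\alpha\in TV$, and put
\[
Z=\{(m_V(u),c)\mid u\in W,\ c\in u\cap V\}.
\]
On $W\times V$ we have ${\ni}\sse m_V;Z$, so $Tm_V(\xi(w))\lift{Z}\alpha$. The pairs in $Z$ are axioms. So $(\nb1)$ and weakening derive $D(\xi(w))\Rightarrow\nb\alpha$. Therefore $\nb\alpha\notin\Delta_w$, that is, $\nb\alpha\in w$.

Lemma~\ref{l:truth} now gives a model of $H$ in which $\Gamma\Rightarrow\Delta$ fails at $w_1$.
\end{proof}

Rules with infinitely many premises are unavoidable here, even if $T$ preserves finite sets. For the finite power set functor, the formulas $\nb\{\top,\,p_n\wedge\bw_{i<n}\neg p_i\}$, $n\in\mathbb N$, form a set that is finitely satisfiable but not satisfiable.

\section{The unguarded system}\label{s:unguarded}

By Theorem~\ref{t:main}, $\M$ is always complete, and by Example~\ref{ex:maj} it can be unsound. We now identify its logic, working in $\Lang$. Except in the final remark we assume:
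\begin{equation}\label{eq:sym}
L(\Delta_X)\text{ is a symmetric relation for every finite }X.
\end{equation}
This holds if $L$ is normal or symmetric. In particular it holds for the least lax extension of any functor.

\begin{definition}
An object $\xi\in TX$ \emph{splits} if the following holds for all finite sets $Y,Z$, all $R\sse X\times Y$ and $S\sse Y\times Z$, and all $\zeta\in TZ$: if $\xi\lift{R;S}\zeta$, then there is $\eta\in TY$ with $\xi\lift{R}\eta\lift{S}\zeta$. We write $T^\flat X$ for the set of objects in $TX$ that split.
\end{definition}

By Lemma~\ref{l:lax}(1), $T^\flat$ is a subfunctor of $T$. A \emph{$T^\flat$-model} is a model in which every $\xi(x)$ splits.

\begin{theorem}\label{t:flat}
Assume \eqref{eq:sym}, and let $H$ be finite. Then $H\vdash_{\M}a\isleq b$ iff $a\isleq b$ holds in every $T^\flat$-model of $H$.
\end{theorem}

The proof rests on the fact that $\M$ refutes the description of any object that does not split.

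\begin{lemma}\label{l:refute}
Let $e$ be a bijection from a finite set $W$ onto a tautological partition. If $\Psi\in TW$ does not split, then $\vdash_{\M}\nb(Te)\Psi\isleq\bot$.
\end{lemma}

\begin{proof}
Let $R\sse W\times Y$, $S\sse Y\times Z$ and $\zeta\in TZ$ witness that $\Psi$ does not split. For $y\in Y$ let $d(y)$ be the formula $\bv\{e(w)\mid w\mathrel{R}y\}$, prefixed by enough double negations to make $d$ injective. Put $V=d[Y]$, $s(z)=\{d(y)\mid y\mathrel{S}z\}$ and $\Phi=Ts(\zeta)\in TPV$. By Lemma~\ref{l:lax}(1), the objects $\beta\in TV$ with $\beta\lift{\in}\Phi$ are exactly the $Td(\eta)$ with $\eta\lift{S}\zeta$.

Write $c=\nb(Te)\Psi$. In any model, let $f$ send a state to the unique $w\in W$ such that $e(w)$ is true there. For a state $x$ put $\Psi_x=Tf(\xi(x))$. Lemma~\ref{l:lax}(1) gives
\begin{align*}
x\Vdash c&\quad\text{iff}\quad\Psi_x\lift{\Delta_W}\Psi,\\
x\Vdash\nb(Td)\eta&\quad\text{iff}\quad\Psi_x\lift{R}\eta,\\
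x\Vdash\nb(T\bv)\Phi&\quad\text{iff}\quad\Psi_x\lift{R;S}\zeta .
\end{align*}
If $x\Vdash c$, then by \eqref{eq:sym} and (L2) we may replace $\Psi_x$ by $\Psi$ in the last two lines. By the choice of $R$, $S$ and $\zeta$, it follows that $c\isleq\nb(T\bv)\Phi$ is valid, and that $\nb(Td)\eta\isleq\neg c$ is valid whenever $\eta\lift{S}\zeta$.

By Theorem~\ref{t:main} these inequalities are derivable in $\Mp$, hence in $\M$. The unguarded rule $(\nb3)$ now gives $\nb(T\bv)\Phi\isleq\neg c$. So $c\isleq\neg c$ is derivable, and therefore so is $c\isleq\bot$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flat}]
The proof of Corollary~\ref{c:KKV} shows that $(\nb3)$ is sound in $T^\flat$-models, since $V$ and $PV$ are finite. For completeness, carry out the construction of Section~\ref{s:proof} with derivability in $\M$. The objects $\Psi$ provided by Lemma~\ref{l:step} satisfy $\nb(Te)\Psi\not\sqleq\bot$, so they split by Lemma~\ref{l:refute}. Hence the countermodel is a $T^\flat$-model.
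\end{proof}

We obtain a converse to the theorem of~\cite{KKV}.

\begin{corollary}\label{c:converse}
Assume \eqref{eq:sym}. The following are equivalent:
\begin{enumerate}
\item $\M$ derives exactly the valid inequalities of $\Lang$;
\item $L$ preserves composition of relations between finite sets;
\item $T^\flat=T$.
\end{enumerate}
If $L$ is normal, these conditions hold iff $L$ agrees with $\Tb$ on relations between finite sets, and they imply that $T$ weakly preserves pullbacks of finite sets.
\end{corollary}

\begin{proof}
Theorem~\ref{t:flat} gives $(3)\Rightarrow(1)$. For $(2)\Rightarrow(3)$, write a relation $R\sse X\times Y$ as $\tau;{\ni}$ with $\tau:X\to PY$. Then apply (2) to $T\tau(\xi)\in TPY$ and use Lemma~\ref{l:lax}(1).

If (2) fails, then some $\Psi\in TW$ with $W$ finite does not split. We may assume that $W\neq\nada$, by adding a point related to nothing. Take distinct variables $q_w$, $w\in W$, and fix $w_0\in W$. Put $e(w)=q_w\wedge\bw_{u\neq w}\neg q_u$ for $w\neq w_0$, and let $e(w_0)$ be the negation of the disjunction of these formulas. By Lemma~\ref{l:refute}, $\M$ refutes $\nb(Te)\Psi$. But this formula is true in the model on $W$ with constant structure map $\Psi$ in which each $q_w$ is true only at $w$. So (1) fails.

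Now let $L$ be normal, and let all sets be finite. By Lemma~\ref{l:lax}(1) we have $L(f;g^\circ)=Tf;(Tg)^\circ$ for functions $f,g$ with a common codomain. If (2) holds, then
\[
L(R)=L(\pi_1^\circ);L(\pi_2)=(T\pi_1)^\circ;T\pi_2=\Tb R .
\]
For $R=f;g^\circ$ this says that $T$ weakly preserves the pullback of $f$ and $g$.

Conversely, suppose that $L=\Tb$ on finite sets. Let $\xi\lift{R;S}\zeta$ be witnessed by $\rho\in T(R;S)$, and let $m$ choose an intermediate point for each pair in $R;S$. Lemma~\ref{l:lax}(2) gives $\xi\lift{R}Tm(\rho)\lift{S}\zeta$.
\end{proof}

\begin{remark}
Theorem~\ref{t:flat} can fail without \eqref{eq:sym}. Let $TX$ consist of the pairs $(n,U)$ with $n\in\mathbb N$, $U\sse X$ and $1\leq|U|\leq n$. Put $(m,U)\lift{R}(n,A)$ iff $m\geq n$ and $(U,A)\in\overline{P}R$.

No $(m,U)$ with $|U|\geq3$ splits. To see this, pick distinct $u_1,u_2\in U$, put $Z=\{1,\dots,m\}$, and let
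\[
Y=\{(u_1,1),(u_2,1)\}\cup\big((U\setminus\{u_1,u_2\})\times\{2,\dots,m\}\big).
\]
Take $R=\pi_1^\circ$, $S=\pi_2$ and $\zeta=(m,Z)$. An intermediate object would be a pair $(m,B)$ such that $B\sse Y$ projects onto both $U$ and $Z$. This forces $|B|\geq m+1$, which is impossible.

So if $c_1,c_2,c_3$ are satisfiable, pairwise exclusive propositional formulas, then $\nb(3,\{c_1,c_2,c_3\})$ has no $T^\flat$-model. Yet $\M$ does not refute it. Indeed, $\M$ is sound for finite serial Kripke models when $\nb(n,A)$ is read as the usual cover modality $\nb A$: in $(\nb2)$ and $(\nb3)$, take the usual witness with a large enough first coordinate.
\end{remark}

\section{Conclusions}

\subsection*{Summary of results}
In the system of~\cite{KKV}, preservation of weak pullbacks is needed only for the soundness of $(\nb3)$, and completeness needs only instances of that rule that are sound for every lax extension. This gives one axiomatization for all set functors, covering the negation-free, Boolean and infinitary languages, together with a strongly complete sequent system. We have also described the logic of the unguarded system, and shown that some restriction on $(\nb3)$ and some infinitary rules are necessary.

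\subsection*{Related work}
Besides Schoen's calculus~\cite{SchoenT}, there are cut-free calculi by B\'\i lkov\'a, Palmigiano and Venema~\cite{BPV14} for functors that preserve weak pullbacks, and by B\'\i lkov\'a and Dost\'al~\cite{BD} for ordered coalgebras. Our systems are not cut-free. The negation-free logic of the power set functor was axiomatized in~\cite{BPV08}. For logics of predicate liftings, Schr\"oder~\cite{Schroder} showed that the set of all sound one-step rules is complete. Those rules are finitary, but by Proposition~\ref{p:nore} they cannot in general be recognized effectively. Kurz and Rosick\'y~\cite{KR} associate with each set functor a logic with a different syntax, which is strongly complete under additional assumptions. Pattinson and Santocanale~\cite{PS} propose an approach to cover modalities that avoids relation lifting.

Our theorems are about completeness, and the expressive power of the logic depends on $L$. A finitary functor has a normal symmetric lax extension iff it has a separating set of monotone predicate liftings~\cite{MV}. The non-monotone neighbourhood functor has no such extension~\cite{MV}, and its lax extensions do not depend on the relation being lifted~\cite{SchoenL}. For that functor our logic is complete but very weak. This limitation comes from the monotonicity of $\nb$.

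\subsection*{Future research}
For the infinitary language without negation we have only the sequent system $\mathbf S$. We do not know whether $\Mg$ derives all valid inequalities of that language. It would also be useful to know for which functors the rules of $\mathbf S$ can be made countable when the assumptions are countable.

\end{document}
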